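# The Reliability Function of Universal Quantum State Merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the error exponent of quantum state merging when the state is unknown to both parties. For any class of sources whose purifications span a space of dimension $D$, we construct a single protocol that meets, for every source in the class, a random coding bound given by the sandwiched Rényi conditional entropy, up to a factor of $5D^3$. This factor is polynomial in the block length for memoryless sources and for finitely correlated sources. For memoryless sources we prove a matching converse above a critical rate, which determines the reliability function of universal state merging in that range. The converse holds even if two-way classical communication is allowed and the state is known except for one phase. The optimal universal exponent is in general strictly smaller than the exponent for a known state. We also extend the method to entanglement distillation and to entanglement transmission over unknown channels.

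## 1. Introduction

A code that must be designed without knowledge of the noise can be judged by two criteria: the rates at which it works, and the speed at which its error decays at these rates. Classically, ignorance costs nothing under either criterion, at least at high rates. The maximum mutual information decoder attains the random coding exponent of every discrete memoryless channel [1], and Ziv [2] obtained a similar result for finite-state channels. Feder and Lapidoth [3] and Merhav [4] gave general theorems in which the price of universality depends only on the richness of a class of channels or decoders.

For classical-quantum channels, Hayashi [5] constructed universal codes that attain the Holevo information. Watanabe, Hayashi, Matsuura and Cheng [6] recently found their optimal high-rate exponent. It is given by the sandwiched Rényi information, whereas the exponent for a known channel is given by the larger Petz version.

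For the transmission of *quantum* information, the corresponding question has, to our knowledge, remained open. The basic task here is state merging, introduced by Horodecki, Oppenheim and Winter [7], from which entanglement distillation and quantum channel coding can be derived. For a known state, Berta, Cheng and Yao [8] determined the exact error exponent at low entanglement cost, in terms of the Petz conditional entropy. Universal merging was first studied by Bjelaković, Boche and Janßen [9] and has been extended to correlated sources in [10] and [11]. The main concern of these works is the optimal rate. Rizzo, Girardi, Lami, Eisert and Leone [12] gave a universal distillation protocol with an explicit error exponent, which, as we shall see, is not optimal. Exponents for two special cases, pure states [13] and Pauli noise [14], are much older.

In this paper, we determine the optimal exponent of universal state merging for every finite-dimensional state, at all rates above a critical rate. There are three contributions.

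1. We prove a universal coding theorem for an arbitrary class of sources, with no assumption of independence or symmetry. The only feature of the class that matters is the dimension of the linear span of its purifications.
2. We prove a converse for memoryless sources, valid for all protocols based on local operations and classical communication (LOCC), with any amount of borrowed entanglement. It shows that one unknown phase is as harmful as complete ignorance of the state.
3. We improve the distillation exponent of [12], show that the new exponent is optimal at high rates for maximally correlated states, and obtain universal codes for quantum channels, with or without memory.

The direct part uses the second moment calculation of [7], and it measures performance against a clipped union bound, as is done classically in [3] and [4]. Designing one protocol for a single dominating state is the idea of the post-selection technique [15], which is applied to merging in [11]. Subadditivity of sandwiched quantities was used for compound problems by Mosonyi [16]. Our additional step is to express the clipped union bound as the square of a *norm* of the source vector, and to design the protocol for a basis adapted to that norm. This gives every source its own bound, rather than the bound of the worst source in the class.

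The converse averages over a phase, as in [6]. It also uses the relation between pinching and sandwiched divergences [17] and Arıkan's guessing inequalities [18]. Its new ingredient is a one-shot bound, Lemma 2, whose prefactor is an absolute constant.

The paper is organized as follows. Section 2 fixes the notation and defines the problem. Section 3 presents the main results, a discussion, examples, and the proof of the direct part. Section 4 is devoted to the converse. Section 5 treats distillation and channel coding.

## 2. Notation Conventions and Problem Formulation

### 2.1 Notation Conventions

Quantum systems and their Hilbert spaces are denoted by capital letters. All are finite-dimensional, and $d_A$ is the dimension of $A$. An operator on a subsystem is extended by the identity on the other systems. The letter $\sigma$ always denotes a density operator on Bob's system $B$. Vectors need not be normalized, and $\varphi_X$ is the marginal of $|\varphi\rangle\langle\varphi|$ on $X$. We write $\Phi_L$ for a maximally entangled unit vector of Schmidt rank $L$, and $\pi_L$ for its maximally mixed marginal. For $\alpha>0$, $\|M\|_\alpha=(\operatorname{tr}|M|^\alpha)^{1/\alpha}$. Logarithms are to the base 2, and $\mathbf E$ denotes expectation.

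For $\varphi\in A\otimes B\otimes C$, let $\|\varphi\|_S=\operatorname{tr}\sqrt{\varphi_C}$ be the sum of the Schmidt coefficients across the cut $AB:C$. This is the trace norm of $\varphi$ regarded as a matrix, so it is a norm. It satisfies
$$\|\varphi\|_S^2=\inf_\tau\langle\varphi|\tau^{-1}|\varphi\rangle, \tag{1}$$
where $\tau$ ranges over the positive definite density operators on $C$. Indeed, "$\le$" is the Cauchy–Schwarz inequality, and equality is approached as $\tau\to\sqrt{\varphi_C}/\operatorname{tr}\sqrt{\varphi_C}$.

For a state $\rho$ on $AB$ and $s\in(0,1]$, we always set $\alpha=1/(1+s)$, so that $\alpha+s\alpha=1$. Define
$$\Lambda(s,\sigma)=\log\big\|\sigma^{s/2}\rho\,\sigma^{s/2}\big\|_\alpha,\qquad E_0(s,\rho)=-\max_\sigma\Lambda(s,\sigma), \tag{2}$$
and $E_0(0,\rho)=0$. Thus $E_0(s,\rho)=-s\widetilde H^\uparrow_\alpha(A|B)_\rho$, where $\widetilde H^\uparrow_\alpha$ is the optimized sandwiched Rényi conditional entropy. We use two standard properties of this entropy [19, Chapter 5]:
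$$E_0(s,\rho^{\otimes n})=nE_0(s,\rho),\qquad \lim_{s\downarrow0}\frac{E_0(s,\rho)}{s}=I(\rho), \tag{3}$$
where $I(\rho)=H(B)_\rho-H(AB)_\rho$ is the coherent information.

### 2.2 Problem Formulation

A *source* is a unit vector $\psi\in A\otimes B\otimes C$. Alice holds $A$, Bob holds $B$, and the reference $C$ is inaccessible. Alice and Bob also share $\Phi_K$ on $A_0B_0$. A $(K,L)$ *protocol* is an LOCC map $\mathcal P$ that takes Alice's $AA_0$ to $A_1$ and Bob's $BB_0$ to $B_1\hat AB$. Here $\hat A$ is a copy of $A$, and $d_{A_1}=d_{B_1}=L$.

For a vector $\varphi$, we write $\mathcal P(\varphi)$ for the output operator when the input is $\varphi\otimes\Phi_K$. The error of the protocol is
$$\varepsilon(\psi)=1-\langle\Phi_L\otimes\psi|\,\mathcal P(\psi)\,|\Phi_L\otimes\psi\rangle,$$
where the target has $\Phi_L$ on $A_1B_1$ and $\psi$ on $\hat ABC$. The error depends only on $\rho=\psi_{AB}$, so we also write $\varepsilon(\rho)$. We set $t=L/K$, so that $\log t$ is the net gain of entanglement. A negative gain is a cost.

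A memoryless source is a purification of $\rho^{\otimes n}$. A sequence of $(K_n,L_n)$ protocols has *rate* $R$ if $\liminf_n\frac1n\log(L_n/K_n)\ge R$. The supremum of the rates that allow vanishing error is $I(\rho)$ [7].

A universal protocol must, at the very least, work without knowledge of Bob's basis. We therefore define the *universal reliability function* as
$$E_u(R,\rho)=\sup\ \liminf_{n\to\infty}\Big[-\frac1n\log\max_V\varepsilon\big((V\rho V^\dagger)^{\otimes n}\big)\Big],$$
where $V$ ranges over the unitaries on $B$ and the supremum is over all sequences of protocols of rate $R$. This definition lets the protocols depend on everything about $\rho$ except $V$. We shall see that, above the critical rate, the supremum is attained by protocols that do not depend on $\rho$ at all.

## 3. Main Results

For $\varphi\in A\otimes B\otimes C$, define
$$\nu(\varphi)=\max_\sigma\|\sigma^{1/2}\varphi\|_S .$$
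This is a norm, and for a unit vector $2\log\nu(\varphi)$ is the conditional max-entropy of $A$ given $B$. For a given $t>0$, let
$$\Gamma(\psi)=\min_\varphi\big\{\|\psi-\varphi\|^2+t\,\nu(\varphi)^2\big\}. \tag{4}$$

**Theorem 1.** *Let $\mathcal V\subseteq A\otimes B\otimes C$ be a subspace of dimension $D$, and let $L\le Kd_A$. There is a $(K,L)$ protocol, with classical communication only from Alice to Bob, such that for every source $\psi\in\mathcal V$,*
$$\varepsilon(\psi)\ \le\ 5D^3\,\Gamma(\psi)\ \le\ 5D^3\min_{0\le s\le1}t^s\,2^{-E_0(s,\psi_{AB})}. \tag{5}$$

For memoryless sources, define
$$E_r(R,\rho)=\max_{0\le s\le1}\,[E_0(s,\rho)-sR]. \tag{6}$$
We show in Section 4 that $E_0(\cdot,\rho)$ is concave. The *critical rate* $R_{cr}(\rho)$ is its left derivative at $s=1$.

**Theorem 2.**

*(a) Let $d=d_Ad_B$ and $R\le\log d_A$. There is a sequence of protocols of rate $R$, depending only on $d_A$, $d_B$ and $R$, such that for every $n$ and every state $\rho$,*
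$$\varepsilon(\rho^{\otimes n})\le10\,(n+1)^{3d^2}\,2^{-nE_r(R,\rho)}.$$

*(b) Let $R_{cr}(\rho)<R<I(\rho)$. There is a Hermitian operator $H$ on $B$ such that, with $\rho_\theta=e^{\mathrm i\theta H}\rho\,e^{-\mathrm i\theta H}$, every sequence of protocols of rate $R$ satisfies*
$$\limsup_{n\to\infty}\Big[-\frac1n\log\sup_{\theta\in\mathbb R}\varepsilon(\rho_\theta^{\otimes n})\Big]\le E_r(R,\rho).$$

*Consequently, $E_u(R,\rho)=E_r(R,\rho)$ whenever $R_{cr}(\rho)<R<I(\rho)$.*

*Discussion.* Theorem 1 preserves error exponents whenever $D$ is sub-exponential in the block length. The quantity $\Gamma$ plays the role of a clipped union bound; see (11) below. Note that the best value of $s$ in (5) depends on the source, but the protocol does not.

It is instructive to compare Theorem 2 with the case of a known state. In our normalization, the exponent achieved in [8] is (6) with $E_0$ replaced by
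$$\bar E_0(s,\rho)=-(1+s)\log\max_\sigma\operatorname{tr}\rho^\alpha\sigma^{1-\alpha}=-\log\operatorname{tr}\,(\operatorname{tr}_A\rho^\alpha)^{1/\alpha}.$$
The maximum is attained by $\sigma\propto(\operatorname{tr}_A\rho^\alpha)^{1/\alpha}$. The Araki–Lieb–Thirring inequality gives $\operatorname{tr}(\sigma^{s/2}\rho\sigma^{s/2})^\alpha\ge\operatorname{tr}\rho^\alpha\sigma^{1-\alpha}$, with equality only if $\rho$ and $\sigma$ commute [20]. Hence, in the range of Theorem 2(b), universality has a strictly positive price whenever $\rho$ fails to commute with $\operatorname{tr}_A\rho^\alpha$ at a maximizing $s$ in (6).

Below the critical rate, we claim only that $E_r$ is achievable. The exact exponent in that range is unknown even for classical sources. We make no claim about computational efficiency.

We illustrate the theorems with three examples before proving them.

*Example 1.* Let $\rho$ be pure, and let $\rho_B$ have spectrum $p$. By Hölder's inequality,
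$$E_0(s,\rho)=-\log\max_\sigma\operatorname{tr}\rho_B\sigma^s=sH_{1/(1-s)}(p),\qquad\text{whereas}\qquad \bar E_0(s,\rho)=sH_{1+s}(p),$$
where $H_\beta$ is the Rényi entropy. The first expression leads to the exponent familiar from universal entanglement concentration [13]. The two expressions differ unless $p$ is uniform on its support. If $p$ has a unique largest entry, then $R_{cr}=0$. For $p=(0.8,0.2)$ and $R\downarrow0$, the universal exponent tends to about $0.32$, while the exponent achieved in [8] tends to about $0.56$. $\Box$

*Example 2.* Let $d_A=d_B$, and let $\rho$ be diagonal in a Bell basis, with spectrum $p$. The function $\operatorname{tr}(\sigma^{s/2}\rho\sigma^{s/2})^\alpha$ is concave in $\sigma$ (see Section 4) and invariant under Pauli conjugations of $\sigma$. The maximally mixed $\sigma$ is therefore optimal, and
$$E_0(s,\rho)=\bar E_0(s,\rho)=s\log d_B-(1+s)\log\sum_xp(x)^{1/(1+s)}.$$
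Here universality is free. The exponent known for Pauli noise [14] is attained without knowing the Bell basis, or even that the state is Bell diagonal. $\Box$

*Example 3.* A finitely correlated source has a hidden memory $S$. It is generated by applying an isometry $S\to S\otimes A\otimes B\otimes C$ repeatedly, $n$ times, starting from a unit vector in $S\otimes S'$. The reference consists of $C^n$, $S'$ and the final memory.

The resulting vector is linear in the initial vector. It is also a homogeneous polynomial of degree $n$ in the $\ell=d_S^2d_Ad_Bd_C$ entries of the isometry. Counting monomials, we see that all these sources lie in a subspace of dimension $D\le d_S^2(n+1)^\ell$. Thus one protocol meets the bound (5), with a polynomial prefactor, for all finitely correlated sources of given dimensions. No mixing assumption is needed. $\Box$

The proof of Theorem 1 uses the following construction. Let $N=Kd_A$, and let $P:AA_0\to A_1$ satisfy $PP^\dagger=\mathbb 1$. Choose finitely many unitaries $U_x$ on $AA_0$ and probabilities $p_x$ such that $U\otimes U\otimes\bar U\otimes\bar U$ has the same mean as under the Haar measure. This is possible by Carathéodory's theorem.

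Alice applies the instrument with Kraus operators
$$M_x=\sqrt{p_xN/L}\;PU_x,$$
which satisfy $\sum_xM_x^\dagger M_x=\mathbb 1$, and she announces $x$. Bob applies an isometry $W_x:BB_0\to B_1\hat ABF$ and discards $F$. For a vector $\varphi$ with an arbitrary reference system, define
$$\Delta_x\varphi=W_xM_x(\varphi\otimes\Phi_K)-\sqrt{p_x}\;\Phi_L\otimes\varphi\otimes|0\rangle_F,\qquad\Delta\varphi=\bigoplus_x\Delta_x\varphi .$$
The map $\Delta$ is linear, and it acts as the identity on the reference. Moreover,
$$\|\Delta\varphi\|\le2\|\varphi\|,\qquad\varepsilon(\psi)\le\|\Delta\psi\|^2. \tag{7}$$
The first inequality holds because $\Delta$ is a difference of two isometries. For the second, let $\Pi$ be the projector onto $\Phi_L\otimes\psi$. Since $\mathbb 1-\Pi$ annihilates the second term of $\Delta_x\psi$, we have $\varepsilon(\psi)=\sum_x\|(\mathbb 1-\Pi)\Delta_x\psi\|^2$.

**Lemma 1.** *For every vector $\Omega\in A\otimes B\otimes C'$, the isometries $W_x$ can be chosen so that $\|\Delta\Omega\|^2\le t\,\nu(\Omega)^2$.*

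*Proof.* The cases $\Omega=0$ and $N=1$ are trivial. Otherwise, restrict $C'$ to the support of $\Omega_{C'}$, and put
$$\omega_x=\frac NL\,PU_x(\Omega_{AC'}\otimes\pi_K)U_x^\dagger P^\dagger,\qquad\beta=\pi_L\otimes\Omega_{C'}>0 .$$
These are the marginals on $A_1C'$ of the two terms of $\Delta_x\Omega/\sqrt{p_x}$. By Uhlmann's theorem, $W_x$ can be chosen so that
$$\|\Delta_x\Omega\|^2=p_x\big(\operatorname{tr}\omega_x+\operatorname{tr}\beta-2\|\sqrt{\omega_x}\sqrt\beta\|_1\big).$$

We first show that for every $\omega\ge0$,
$$\operatorname{tr}\omega+\operatorname{tr}\beta-2\|\sqrt\omega\sqrt\beta\|_1\le\chi^2,\qquad\text{where }\chi=\|\beta^{-1/4}(\omega-\beta)\beta^{-1/4}\|_2 . \tag{8}$$
Following Fuchs and Caves [21], let $G=\beta^{-1/2}(\beta^{1/2}\omega\beta^{1/2})^{1/2}\beta^{-1/2}\ge0$. Then $\omega=G\beta G$ and $\operatorname{tr}\beta G=\|\sqrt\omega\sqrt\beta\|_1$. The left side of (8) therefore equals $\operatorname{tr}\beta(G-\mathbb 1)^2$, which is at most $\operatorname{tr}\beta Y^2$ for $Y=G^2-\mathbb 1$. Two applications of the Cauchy–Schwarz inequality give
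$$\operatorname{tr}\beta Y^2=\operatorname{tr}(\omega-\beta)Y\le\chi\,\|\beta^{1/4}Y\beta^{1/4}\|_2\le\chi\sqrt{\operatorname{tr}\beta Y^2},$$
and (8) follows.

Next, let $\tilde\Omega=\Omega_{C'}^{-1/4}\Omega$, and define $\tilde\omega_x$ like $\omega_x$, with $\tilde\Omega$ in place of $\Omega$. The mean of $\tilde\omega_x$ is $\pi_L\otimes\tilde\Omega_{C'}$. Hence (8) gives
$$\|\Delta\Omega\|^2\le L\sum_xp_x\|\tilde\omega_x-\pi_L\otimes\tilde\Omega_{C'}\|_2^2=L\sum_xp_x\operatorname{tr}\tilde\omega_x^2-\operatorname{tr}\tilde\Omega_{C'}^2 . \tag{9}$$
Let $\mathbb F$ denote the swap operator. The Haar average of $(N/L)^2(U^\dagger P^\dagger)^{\otimes2}\,\mathbb F\,(PU)^{\otimes2}$ has the form $a\mathbb 1+b\mathbb F$. Taking traces against $\mathbb 1$ and $\mathbb F$, we find
$$a=\frac{N(N-L)}{L(N^2-1)}\le\frac1L,\qquad b=\frac{N(NL-1)}{L(N^2-1)}\le1 .$$
Since $\operatorname{tr}\omega^2=\operatorname{tr}(\omega\otimes\omega)\mathbb F$, it follows that
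$$\sum_xp_x\operatorname{tr}\tilde\omega_x^2\le\frac1L\operatorname{tr}\tilde\Omega_{C'}^2+\frac1K\operatorname{tr}\tilde\Omega_{AC'}^2 .$$
Substituting in (9), we obtain $\|\Delta\Omega\|^2\le t\,c$, where $c=\operatorname{tr}\tilde\Omega_{AC'}^2=\operatorname{tr}\tilde\Omega_B^2$.

Finally, the Schmidt decomposition shows that $\tilde\Omega_{AB}=\sqrt{\Omega_{AB}}$. Choosing $\sigma=\tilde\Omega_B^2/c$, we get
$$\sqrt c=\operatorname{tr}\sigma^{1/2}\sqrt{\Omega_{AB}}\le\|\sigma^{1/2}\sqrt{\Omega_{AB}}\|_1=\|\sigma^{1/2}\Omega\|_S\le\nu(\Omega).\qquad\Box$$

*Proof of Theorem 1.* The function $\sqrt\Gamma$ is a norm, because it is the quotient of the norm $(r,\varphi)\mapsto(\|r\|^2+t\nu(\varphi)^2)^{1/2}$ under the map $(r,\varphi)\mapsto r+\varphi$.

We take an Auerbach basis of $\mathcal V$ for this norm. That is, we choose $e_1,\dots,e_D\in\mathcal V$ with $\Gamma(e_i)\le1$ so as to maximize $|\det(e_1,\dots,e_D)|$. Replacing $e_i$ by $\psi/\sqrt{\Gamma(\psi)}$ cannot increase this quantity. Hence every $\psi=\sum_ic_ie_i$ satisfies
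$$|c_i|^2\le\Gamma(\psi),\qquad i=1,\dots,D.$$

By (4), we can write $e_i=\varphi_i+r_i$, where $a_i=\sqrt t\,\nu(\varphi_i)$ and $b_i=\|r_i\|$ satisfy $a_i^2+b_i^2\le1$. Enlarge the reference to $C'=C\otimes\mathbb C^D$, and apply Lemma 1 to
$$\Omega=\sum_{i=1}^D\varphi_i\otimes|i\rangle .$$
This defines the protocol. Since $\Delta$ acts as the identity on the reference and $\nu$ is a norm,
$$\Big(\sum_i\|\Delta\varphi_i\|^2\Big)^{1/2}=\|\Delta\Omega\|\le\sqrt t\,\nu(\Omega)\le\sum_ia_i .$$
Together with (7) and the Cauchy–Schwarz inequality, this gives
$$\sum_i\|\Delta e_i\|^2\le\Big[\Big(D\sum_ia_i^2\Big)^{1/2}+2\Big(\sum_ib_i^2\Big)^{1/2}\Big]^2\le(D+4)D\le5D^2. \tag{10}$$
Therefore, for every source $\psi\in\mathcal V$,
$$\varepsilon(\psi)\le\|\Delta\psi\|^2\le\sum_i|c_i|^2\sum_i\|\Delta e_i\|^2\le5D^3\,\Gamma(\psi),$$
which is the first inequality in (5).

For the second inequality, let $h(\varphi,\sigma)=\|\psi-\varphi\|^2+t\|\sigma^{1/2}\varphi\|_S^2$. This function is continuous, and it is convex in $\varphi$. By (1), it is an infimum of affine functions of $\sigma$, so it is concave in $\sigma$. Sion's minimax theorem thus gives $\Gamma(\psi)=\max_\sigma\min_\varphi h(\varphi,\sigma)$.

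Fix $\sigma$ and a positive definite density operator $\tau$ on $C$, and put $X=t\,\sigma\otimes\tau^{-1}$. Let $\varphi$ be the projection of $\psi$ onto the spectral subspace $\{X\le1\}$. By (1), for every $s\in(0,1]$,
$$h(\varphi,\sigma)\le\langle\psi|\min\{1,X\}|\psi\rangle\le\langle\psi|X^s|\psi\rangle=t^s\operatorname{tr}\gamma\tau^{-s}, \tag{11}$$
where $\gamma=(\sigma^{s/2}\psi)_C$. The operator $\gamma$ has the same nonzero eigenvalues as $\sigma^{s/2}\psi_{AB}\sigma^{s/2}$. If $\gamma=0$, the right side of (11) vanishes. Otherwise, let $\tau$ tend to $\gamma^\alpha/\operatorname{tr}\gamma^\alpha$ along operators that commute with $\gamma$. The right side then tends to
$$t^s(\operatorname{tr}\gamma^\alpha)^{1+s}=t^s2^{\Lambda(s,\sigma)}.$$
Maximizing over $\sigma$ yields $\Gamma(\psi)\le t^s2^{-E_0(s,\psi_{AB})}$. The case $s=0$ follows by taking $\varphi=0$ in (4). $\Box$

*Proof of Theorem 2(a).* Take $d_C=d$. Every $\rho^{\otimes n}$ has a purification in the symmetric subspace of $(A\otimes B\otimes C)^{\otimes n}$, whose dimension is at most $(n+1)^{d^2}$. Take $(K,L)=(1,\lceil2^{nR}\rceil)$ if $R\ge0$, and $(K,L)=(\lfloor2^{-nR}\rfloor,1)$ if $R<0$. In both cases $L\le Kd_A^n$ and $2^{nR}\le t\le2\cdot2^{nR}$. The claim follows from Theorem 1 and (3). $\Box$

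## 4. The Converse

Averaging over an unknown phase turns the source into a mixture of components, in each of which Bob occupies a subspace of limited dimension. This dimension limits how much entanglement he can hold at the end of the protocol. We first make this precise for an arbitrary source.

Let $\psi$ be a source, and let the support of $\sigma$ contain that of $\psi_B$. Let $q_1,\dots,q_m$ be the distinct nonzero eigenvalues of $\sigma$, with spectral projectors $Q_1,\dots,Q_m$, and put
$$\psi_\theta=\sum_jq_j^{\mathrm i\theta}Q_j\psi .$$
Let $y_{j1}\ge y_{j2}\ge\cdots$ be the nonzero eigenvalues of $Q_j\psi_{AB}Q_j$, which are also those of $(Q_j\psi)_C$. The numbers $y_{jk}$ form a probability distribution on the pairs $(j,k)$. Under this distribution, define the random variable
$$Z=\log(k\,q_j).$$

**Lemma 2.** *Every $(K,L)$ protocol satisfies*
$$\sup_{\theta\in\mathbb R}\varepsilon(\psi_\theta)\ge\frac12\Pr\Big\{Z>\log\frac{4m^2}{t}\Big\}. \tag{12}$$

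*Proof.* Let $\mathcal W$ be the span of $Q_1\psi,\dots,Q_m\psi$, regarded as a subspace of $\hat ABC$. Let $T$ be the projector onto $\Phi_L\otimes\mathcal W$. Since $\psi_\theta\in\mathcal W$, we have $\operatorname{tr}(\mathbb 1-T)\mathcal P(\psi_\theta)\le\varepsilon(\psi_\theta)$.

The $q_j$ are distinct, so the average of $|\psi_\theta\rangle\langle\psi_\theta|$ over $\theta\in[0,\Theta]$ tends to $\sum_jQ_j|\psi\rangle\langle\psi|Q_j$ as $\Theta\to\infty$. Therefore
$$\sup_\theta\varepsilon(\psi_\theta)\ge\sum_j\delta_j,\qquad\delta_j=\operatorname{tr}(\mathbb 1-T)\mathcal P(Q_j\psi).$$
Fix $j$ and let $\kappa=4m^2/(tq_j)$. It suffices to show that $\delta_j\ge\frac12\sum_{k>\kappa}y_{jk}$. We may assume that there are more than $\kappa$ numbers $y_{jk}$, since otherwise this sum is empty.

The function $y\mapsto\sum_k\min\{y_{jk},y\}/y$ is continuous, exceeds $\kappa$ for small $y>0$, and tends to zero as $y\to\infty$. Hence there is $y>0$ such that
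$$w:=\sum_k\min\{y_{jk},y\}=\kappa y. \tag{13}$$
At most $\kappa$ of the numbers $y_{jk}$ are $\ge y$, and so $w\ge\sum_{k>\kappa}y_{jk}$. We will show that $\delta_j\ge w/2$.

Let $O$ be a contraction on $C$ that multiplies the $k$-th eigenvector of $(Q_j\psi)_C$ by $\sqrt{\min\{1,y/y_{jk}\}}$. The vector $\xi=OQ_j\psi$ satisfies $\|\xi\|^2=w$ and $\xi_C\le y\mathbb 1$.

Let $T'$ be the projector onto $\Phi_L\otimes O\mathcal W$. Its rank is at most $m$. Since $(\mathbb 1-T')OT=0$,
$$O^\dagger(\mathbb 1-T')O=(\mathbb 1-T)\,O^\dagger(\mathbb 1-T')O\,(\mathbb 1-T)\le\mathbb 1-T .$$
The protocol does not act on $C$, so $\mathcal P(\xi)=O\,\mathcal P(Q_j\psi)\,O^\dagger$. It follows that
$$\operatorname{tr}T'\mathcal P(\xi)\ge w-\delta_j. \tag{14}$$

We now bound the left side of (14) from above. Let $\lambda$ be the largest eigenvalue of the operator $\omega=\langle\Phi_L|\mathcal P(\xi)|\Phi_L\rangle$ on $\hat ABC$, and let $u$ be a corresponding unit eigenvector. Then $\operatorname{tr}T'\mathcal P(\xi)\le m\lambda$, and we may assume $\lambda>0$. We have
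$$\lambda u_C\le\omega_C\le\xi_C\le y\mathbb 1 .$$
Hence the marginal of $\Phi_L\otimes u$ on $A_1C$ has operator norm at most $y/(\lambda L)$.

On the other hand, $\operatorname{tr}\sigma=1$ implies $\operatorname{rank}Q_j\le1/q_j$. Thus $\xi\otimes\Phi_K$ has Schmidt rank at most $K/q_j$ across the cut between Bob and all the other systems. The Kraus operators of an LOCC map are products across this cut. So $\mathcal P(\xi)=\sum_a|z_a\rangle\langle z_a|$, where every $z_a$ has Schmidt rank at most $K/q_j$ and $\sum_a\|z_a\|^2=w$. Inserting the projector onto the support of $(z_a)_{A_1C}$ and using the Cauchy–Schwarz inequality, we get
$$|\langle\Phi_L\otimes u|z_a\rangle|^2\le\frac K{q_j}\cdot\frac y{\lambda L}\cdot\|z_a\|^2 .$$
Summing over $a$ and using (13),
$$\lambda\le\frac{yw}{\lambda tq_j}=\frac{w^2}{4m^2\lambda}.$$
Thus $m\lambda\le w/2$, and (14) gives $\delta_j\ge w/2$. $\Box$

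Now let $\rho$ be a single-copy state, and let the support of $\sigma$ contain that of $\rho_B$. Denote by $Z_n$ the random variable $Z$ associated with $\rho^{\otimes n}$ and $\sigma^{\otimes n}$. In this case $m\le(n+1)^{d_B}$.

**Lemma 3.** *For every $s\in(0,1]$, $\ \lim_{n\to\infty}\frac1n\log\mathbf E\,2^{sZ_n}=\Lambda(s,\sigma)$.*

*Proof.* Let $S_j=\sum_k(y_{jk}q_j^s)^\alpha$ and $S=\sum_jS_j$. We argue as in [18]. Since the $y_{jk}$ are ordered, $k\le\sum_{k'}(y_{jk'}/y_{jk})^\alpha$. Hence
$$\mathbf E\,2^{sZ_n}=\sum_{j,k}y_{jk}(kq_j)^s\le\sum_jS_j^{1+s}\le S^{1+s}.$$
In the other direction, Hölder's inequality and $k\le d^n$ give
$$S=\sum_{j,k}\big[y_{jk}(kq_j)^s\big]^\alpha k^{-s\alpha}\le\big(\mathbf E\,2^{sZ_n}\big)^\alpha\,\big[m(1+n\ln d)\big]^{s\alpha}.$$
So $\mathbf E\,2^{sZ_n}$ and $S^{1+s}$ agree up to a polynomial factor.

Let $M=(\sigma^{s/2}\rho\sigma^{s/2})^{\otimes n}$. Then $S=\sum_j\operatorname{tr}(Q_jMQ_j)^\alpha$, and
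$$\operatorname{tr}M^\alpha\le S\le m\operatorname{tr}M^\alpha .$$
The first inequality holds because $\sum_jQ_jMQ_j$ is an average of unitary conjugates of $M$, and $\operatorname{tr}(\cdot)^\alpha$ is concave. The second holds because a compression does not increase the ordered eigenvalues. Since $(\operatorname{tr}M^\alpha)^{1+s}=2^{n\Lambda(s,\sigma)}$, the lemma follows. $\Box$

*Proof of Theorem 2(b).* We first choose $\sigma$ by a saddle point argument. Define
$$g(s,\sigma)=2^{sR+\Lambda(s,\sigma)}=2^{sR}\big[\operatorname{tr}(\rho^{1/2}\sigma^s\rho^{1/2})^\alpha\big]^{1+s},$$
which is jointly continuous for $s\in(0,1]$.

For $\sigma>0$, Lemma 3 exhibits $\Lambda(\cdot,\sigma)$ as a limit of convex functions. It is therefore convex, and so is $g(\cdot,\sigma)$. By continuity, $g(\cdot,\sigma)$ is convex for singular $\sigma$ too, and $E_0(\cdot,\rho)=-\sup_{\sigma>0}\Lambda(\cdot,\sigma)$ is concave.

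The map $\sigma\mapsto\sigma^s$ is operator concave, and $\operatorname{tr}(\cdot)^\alpha$ is concave and monotone. Hence the trace in the definition of $g$ is concave in $\sigma$, and $g(s,\cdot)$ is quasi-concave.

Since $R_{cr}(\rho)<R<I(\rho)$, the maximum in (6) is positive and is attained at some $s^*\in(0,1)$. By Sion's theorem, with $s$ restricted to $[s^*/2,1]$,
$$\max_\sigma\min_sg(s,\sigma)=\min_s\max_\sigma g(s,\sigma)=2^{-E_r(R,\rho)} .$$
Let $\sigma_*$ attain the maximum on the left. Then, for all $\sigma$ and all $s\in[s^*/2,1]$,
$$g(s^*,\sigma)\le g(s^*,\sigma_*)=2^{-E_r(R,\rho)}\le g(s,\sigma_*). \tag{15}$$

We claim that the support of $\sigma_*$ contains that of $\rho_B$. If not, there is a unit vector $v\in\ker\sigma_*$ with $c=\langle v|\rho_B|v\rangle>0$. Let $\sigma_\eta=(1-\eta)\sigma_*+\eta|v\rangle\langle v|$ with $0<\eta<1$, and let $s=s^*$. Then
$$\sigma_\eta^s\ge(1-\eta)^s\big(\sigma_*^s+\eta^s|v\rangle\langle v|\big).$$
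Adding $\eta^s\rho^{1/2}|v\rangle\langle v|\rho^{1/2}$ to $\rho^{1/2}\sigma_*^s\rho^{1/2}$ does not decrease any ordered eigenvalue, raises their sum by $c\eta^s$, and leaves them all in $[0,1]$. On this interval the derivative of $x^\alpha$ is at least $\alpha$. Therefore
$$\operatorname{tr}(\rho^{1/2}\sigma_\eta^s\rho^{1/2})^\alpha\ge(1-\eta)^{s\alpha}\big[\operatorname{tr}(\rho^{1/2}\sigma_*^s\rho^{1/2})^\alpha+\alpha c\eta^s\big].$$
Since $s<1$, this contradicts the first inequality in (15) for small $\eta$. The claim follows.

Write $\Lambda(s)=\Lambda(s,\sigma_*)$, with powers of $\sigma_*$ taken on its support. By the claim, $\rho^{1/2}\sigma_*^s\rho^{1/2}$ is positive definite on the support of $\rho$ for every real $s$. Hence $\Lambda$ extends to a real analytic function on $(-1,\infty)$ with $\Lambda(0)=0$. By (15),
$$\Lambda'(s^*)=-R,\qquad\Lambda(s^*)+s^*R=-E_r(R,\rho)<0. \tag{16}$$
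The analytic function $\Lambda(s)+sR$ vanishes at $0$ but not at $s^*$, so it is not constant on any interval. Since it is convex on $(0,1]$, we conclude that $\Lambda'(s)>-R$ for every $s\in(s^*,1)$.

Let $H=\ln\sigma_*$ on the support of $\sigma_*$, and $H=0$ on its kernel. We apply Lemma 2 with $\sigma_*^{\otimes n}$, for which $\psi_\theta$ purifies $\rho_\theta^{\otimes n}$. Fix $s\in(s^*,1)$ and $0<\delta<\Lambda'(s)+R$. Since $m$ is polynomial in $n$ and the protocols have rate $R$, the event
$$\mathcal A_n=\{|Z_n/n-\Lambda'(s)|\le\delta\}$$
is contained in the event in (12) for all large $n$.

Consider the tilted distribution with density $2^{sZ_n}/\mathbf E\,2^{sZ_n}$. By Lemma 3, the normalized logarithmic moment generating function of $Z_n$ under this distribution tends to $\Lambda(s+u)-\Lambda(s)$ for small $|u|$. Chernoff's bound then shows that the tilted probability of $\mathcal A_n$ tends to one. Hence, for large $n$,
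$$\Pr(\mathcal A_n)\ge\tfrac12\,\mathbf E\,2^{sZ_n}\cdot2^{-ns(\Lambda'(s)+\delta)} .$$
Lemmas 2 and 3 now give
$$\limsup_{n\to\infty}\Big[-\frac1n\log\sup_\theta\varepsilon(\rho_\theta^{\otimes n})\Big]\le s\Lambda'(s)-\Lambda(s)+s\delta .$$
Let $\delta\downarrow0$ and then $s\downarrow s^*$. By (16), the right side tends to $E_r(R,\rho)$, which proves part (b).

The last assertion of Theorem 2 follows from parts (a) and (b), because $E_r(R,V\rho V^\dagger)=E_r(R,\rho)$ for every unitary $V$ on $B$. $\Box$

## 5. Extensions

We conclude with two related tasks. In the first, only the entanglement $\Phi_L$ is required at the output. In the second, the unknown object is a channel and no classical communication is available.

### 5.1 Entanglement Distillation

Let $R\ge0$. The protocols of Theorem 2(a) then have $K=1$. If Bob discards $\hat AB$, they become universal one-way distillation protocols whose infidelity has exponent at least $E_r(R,\rho)$.

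For comparison, the exponent guaranteed by [12, Theorem 3] is
$$\sup_{0<u<1}\frac{u\,(J_u-R)}{1+2u},\qquad J_u=-\frac1u\log\operatorname{tr}\rho^{1-u}\rho_B^u .$$
Let $\bar H^\uparrow$ and $\bar H^\downarrow$ denote the optimized and unoptimized Petz conditional entropies, so that $J_u=-\bar H^\downarrow_{1-u}$. It is shown in [22] that $\widetilde H^\uparrow_\beta\le\bar H^\uparrow_{2-1/\beta}$ and $\bar H^\uparrow_\beta\le\bar H^\downarrow_{2-1/\beta}$ for $\beta\ge1/2$. With $s=u/(1+u)$, these give
$$\widetilde H^\uparrow_{1/(1+s)}\le\bar H^\uparrow_{1-s}\le-J_u .$$
Hence
$$E_r(R,\rho)\ge\sup_{0<u<1}\frac{u\,(J_u-R)}{1+u},$$
which strictly exceeds the exponent of [12] for all $0\le R<I(\rho)$.

For a maximally correlated state $\rho=\sum_{a,b}c_{ab}|aa\rangle\langle bb|$, no further improvement is possible above the critical rate: *Theorem 2(b) also holds for distillation.*

To see this, note that conjugating $\rho$ by a diagonal unitary on $B$ has the same effect as conjugating it by that unitary on $A$. Thus $g(s,\cdot)$ is invariant under diagonal unitaries. By quasi-concavity, replacing $\sigma_*$ by its diagonal part does not decrease $g(s,\sigma_*)$ for any $s$. We may therefore take $\sigma_*=\sum_a\sigma_a|a\rangle\langle a|$.

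It remains to prove (12) for distillation, with $t=L$. Let $0\le T\le\mathbb 1$ be the operator on $A^nB^n$ whose expectation is the overlap of the output with $\Phi_L$. The state $\hat\sigma=\sum_a\sigma_a|aa\rangle\langle aa|$ is separable, so $\operatorname{tr}T\hat\sigma^{\otimes n}\le1/L$ [23].

The eigenvector of $Q_j\rho^{\otimes n}Q_j$ that belongs to $y_{jk}$ is also an eigenvector of $\hat\sigma^{\otimes n}$, with eigenvalue $q_j$. Let $T_{jk}$ be the expectation of $T$ in this vector. Then $\sum_kT_{jk}\le1/(Lq_j)\le\kappa/2$. After averaging over $\theta$, the infidelity is $\sum_{j,k}y_{jk}(1-T_{jk})$. For each $j$ with more than $\kappa$ eigenvalues $y_{jk}$, and with $y$ and $w$ as in (13),
$$\sum_ky_{jk}(1-T_{jk})\ge\sum_k\min\{y_{jk},y\}(1-T_{jk})\ge w-\frac{y\kappa}2=\frac w2 .$$
This gives (12), and the rest of the proof is unchanged.

### 5.2 Quantum Channels

Consider a class of channels from $A'$ to $B$ whose Stinespring isometries $V:A'\to B\otimes C$ span a linear space of dimension $D$. Fix a unit vector $\xi\in A\otimes A'$, with $d_A=d_{A'}$, and let $L\le d_A$.

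**Corollary.** *There are an isometric encoder $\mathbb C^L\to A'$ and a decoder, both independent of the channel within the class, whose entanglement fidelity $F_e$ satisfies*
$$1-F_e\le20D^3\min_{0\le s\le1}L^s\,2^{-E_0(s,(V\xi)_{AB})}$$
*for every channel $V$ in the class.*

*Proof.* The sources $V\xi$ span a space of dimension at most $D$. Apply the proof of Theorem 1 to this space, with $K=1$. The probabilities $r_x=\|M_x\xi\|^2$ of Alice's outcomes do not depend on $V$. By (10), there is an $x$ with $r_x>0$ and
$$\sum_i\|\Delta_xe_i\|^2\le5D^2r_x .$$
For this $x$ and every $V$ in the class, $\|\Delta_xV\xi\|^2/r_x\le\eta_V$, where $\eta_V=5D^3\Gamma(V\xi)$.

Suppose that the sender prepares $\zeta=M_x\xi/\sqrt{r_x}\in A_1\otimes A'$, and the receiver applies $W_x$ and keeps only $B_1$. The resulting state has overlap at least $1-\eta_V$ with $\Phi_L$.

We convert $\zeta$ into an isometric encoder in the standard way (cf. [24]). By monotonicity, the squared fidelity between $\zeta_{A_1}$ and $\pi_L$ is at least $1-\eta_V$. Let $\zeta'$ be a maximally entangled vector of Schmidt rank $L$ closest to $\zeta$. It does not depend on $V$, and by Uhlmann's theorem $|\langle\zeta|\zeta'\rangle|^2\ge1-\eta_V$.

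The vector $\zeta'$ is obtained from $\Phi_L$ by an isometry $\mathbb C^L\to A'$, which we take as the encoder. The triangle inequality for the purified distance gives $1-F_e\le4\eta_V$, and the second inequality in (5) completes the proof. $\Box$

For memoryless channels of given dimensions, and for channels with a hidden memory of bounded dimension, $D$ is polynomial in $n$ by the count in Example 3. In particular, with the input $\xi^{\otimes n}$, one deterministic sequence of encoders and decoders of rate $R$ attains the exponent $E_r(R,(V\xi)_{AB})$ on every memoryless channel $V$.
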